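# Exact interpolation and performance estimation are intractable for monotone Lipschitz operators and related classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact worst-case analysis of first-order methods rests on interpolation conditions. These are unknown for monotone Lipschitz operators, strongly monotone cocoercive operators, blockwise smooth convex functions, smooth Polyak–Łojasiewicz functions and smooth convex–concave functions. We prove that deciding interpolability is coNP-hard for all five classes. For the first three, the set of interpolable data is not semialgebraic, already for three points in the plane. Hence no semidefinite program describes it, and the strengthening procedure of Rubbens, Hendrickx and Taylor never reaches it in finitely many rounds. For monotone Lipschitz operators, the obstruction extends to performance estimation itself. The worst-case error of an $N$-step method is not a semialgebraic function of its step sizes, and it is NP-hard to approximate within a factor $2^{N^{1-\delta}}$.

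## 1. Introduction

Finite data $(x_i,t_i)$ are *interpolable* in a class of operators if some $T$ in the class has $Tx_i=t_i$ for all $i$. For a class of functions, the data $(x_i,f_i,g_i)$ prescribe values and gradients. When interpolability has a semidefinite description, the worst case of a fixed-step method is the value of a semidefinite program (SDP) [1, 2].

For $T:\mathbb R^d\to\mathbb R^d$, write $\Delta x=x-x'$ and $\Delta T=Tx-Tx'$. The standard operator classes are
$$\mathcal M_\mu:\ \langle\Delta T,\Delta x\rangle\ge\mu|\Delta x|^2,\qquad \mathcal L_L:\ |\Delta T|\le L|\Delta x|,\qquad \mathcal C_\beta:\ \langle\Delta T,\Delta x\rangle\ge\beta|\Delta T|^2 .$$
We study the following classes.

* The **lens classes** $\mathcal M_\mu\cap\mathcal L_L$ with $0\le\mu<L$, $\ \mathcal M_\mu\cap\mathcal C_\beta$ with $0<\mu<1/\beta$, and $\mathcal C_\beta\cap\mathcal L_L$ with $0<L<1/\beta$.
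* $\mathcal B$: differentiable convex functions of $p\ge2$ blocks of variables, such that each partial gradient is 1-Lipschitz in its own block. Other constants reduce to this case by rescaling the blocks.
* $\mathcal P_\mu$, for $0<\mu<1$: functions with 1-Lipschitz gradient, $\min f=0$, and $|\nabla f|^2\ge2\mu f$.
* $\mathcal S$: convex–concave functions with 1-Lipschitz gradient.

### Previous results

Pairwise inequalities characterize interpolability for smooth strongly convex functions [2]. They also do so for each of $\mathcal M_\mu$, $\mathcal L_L$ and $\mathcal C_\beta$ alone, by the classical extension theorems for monotone and Lipschitz maps (see [3], where monotone operators may be set-valued).

For intersections of these classes, Ryu, Taylor, Bergeling and Giselsson [3] showed that the pairwise inequalities suffice for two points and can fail for three. Kamri, Glineur, Hendrickx and Necoara [5] proved the same for $\mathcal B$. Rubbens and Hendrickx [6] classified the interpolation conditions that consist of a single pairwise Gram-linear inequality.

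Rubbens, Hendrickx and Taylor [4] proposed to find the missing conditions by iterating a *one-point strengthening* until it becomes sufficient. One round gave them stronger necessary conditions for $\mathcal M_\mu\cap\mathcal L_L$, $\mathcal M_\mu\cap\mathcal C_\beta$, $\mathcal B$ and $\mathcal P_\mu$. Hong and Ling [7] describe exact interpolation as the main remaining obstacle for $\mathcal P_\mu$. Krivchenko, Gasnikov and Kovalev [8] give exact conditions for nonsmooth and for bilinearly coupled convex–concave functions, but not for $\mathcal S$.

To my knowledge, no earlier result excludes a polynomial-size SDP description for any of the classes above.

### New results

**Theorem 1.** *For every lens class on $\mathbb R^d$ with $d\ge2$, and for $\mathcal B$, the set of interpolable three-point data is not semialgebraic.*

The number three is optimal, by [3, 5]. The proof computes part of the boundary exactly. For example, consider in $\mathbb R^2=\mathbb C$ the data
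$$T(0)=T(1)=0,\qquad T(\rho e^{i\theta})=i\tau\rho e^{i\theta}\qquad(0<\theta<\pi/2,\ \tau\ge0).\tag{1}$$
They satisfy the pairwise inequalities of $\mathcal M_0\cap\mathcal L_1$ for all $\rho>0$ exactly when $\tau\le\sin\theta$. They are interpolable for all $\rho>0$ exactly when $\tau\le\tanh\theta$.

By the Tarski–Seidenberg theorem, any condition built from finitely many polynomial inequalities and real quantifiers is semialgebraic. This covers SDPs in the Gram matrix and function values, with any number of auxiliary variables. It also covers any finite number of rounds of the procedure in [4], since each round applies one finite-dimensional max–min. By Theorem 1, none of these conditions is exact.

Transcendental conditions could still be easy to check. The next theorem excludes this unless P = NP.

**Theorem 2.** *Fix rational class parameters. For each lens class, and for each of $\mathcal B$, $\mathcal P_\mu$ and $\mathcal S$, deciding whether rational data are interpolable is coNP-hard. The dimension is part of the input. The result also holds if the interpolant may live in a larger space.*

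One might still hope to compute worst cases without interpolation conditions. A fixed-step method is a triangular array $H=(h_{kj})$, which generates
$$x_k=x_0-\sum_{j<k}h_{kj}Tx_j\qquad(1\le k\le N).$$
Its worst-case error is
$$W(H)=\sup\{|x_N-x_*|:\ d\ge1,\ T\in\mathcal M_\mu\cap\mathcal L_1\text{ on }\mathbb R^d,\ Tx_*=0,\ |x_0-x_*|\le1\}.$$

**Theorem 3.** *Fix a rational $\mu\in[0,1)$ and put $q=\lceil\pi/\arccos\mu\rceil$.*

1. *For $N\ge12q+5$, the function $W$ is not semialgebraic. In particular, it is not the value of any SDP whose data are semialgebraic in $H$.*
2. *Fix $\delta\in(0,1)$. Unless P = NP, no polynomial-time algorithm approximates $W(H)$ within a factor $2^{N^{1-\delta}}$ for rational $H$.*

## 2. Preliminaries

### A normal form

For $m>0$, put $c=(1-m)/2$ and $r=(1+m)/2$. Let $\mathcal D_m$ be the class of maps satisfying
$$\langle\Delta T,\Delta x\rangle\ge0,\qquad|\Delta T-c\Delta x|\le r|\Delta x|.$$
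The second inequality is equivalent to $\langle\Delta T+m\Delta x,\Delta x-\Delta T\rangle\ge0$. A linear change of the pairs $(x,t)$ turns each lens class into some $\mathcal D_m$.

| Class | New pair $(x',t')$ | $m$ |
|---|---|---|
| $\mathcal M_\mu\cap\mathcal L_L$ | $\big(x,\ (t-\mu x)/(L-\mu)\big)$ | $(L+\mu)/(L-\mu)$ |
| $\mathcal M_\mu\cap\mathcal C_\beta$ | $\big(x,\ (t-\mu x)/(\beta^{-1}-\mu)\big)$ | $\mu\beta/(1-\mu\beta)$ |
| $\mathcal C_\beta\cap\mathcal L_L$ | $\big(x-\beta t,\ (L^{-1}-\beta)t\big)$ | $(1-\beta L)/(1+\beta L)$ |

In the last row, everywhere defined maps correspond to everywhere defined maps, because strongly monotone Lipschitz maps are bijections.

The class $\mathcal D_m$ is convex and contains $0$ and $I$. It is closed under $T\mapsto T\oplus0$, and under compression $T\mapsto E^\top TE$ by a linear isometry $E$. Hence interpolability does not depend on the ambient space.

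If the Jacobian of a Lipschitz map lies almost everywhere in a closed convex set $\mathcal J$, then $\Delta T\in\mathcal J\Delta x$. To see this, mollify and integrate along a segment. So a Lipschitz map lies in $\mathcal D_m$ if and only if
$$DT+DT^\top\succeq0,\qquad\|DT-cI\|\le r\qquad\text{a.e.}\tag{2}$$
All Jacobian and Hessian bounds below are meant almost everywhere.

The following lemma is a quantitative form of Minty's trick.

**Lemma 4.** *Let $T$ be monotone and $\ell$-Lipschitz. For convex weights $\theta_i$, put $\bar x=\sum\theta_ix_i$ and $\bar t=\sum\theta_iTx_i$. Then*
$$|T\bar x-\bar t|^2\le4\ell\sum_{i<j}\theta_i\theta_j\langle Tx_i-Tx_j,x_i-x_j\rangle .$$

*Proof.* Call the sum $V$. For every $z$,
$$0\le\sum\theta_i\langle Tz-Tx_i,z-x_i\rangle=\langle Tz-\bar t,z-\bar x\rangle+V.$$
Take $z=\bar x-e/(2\ell)$, where $e=T\bar x-\bar t$. The last inner product is then at most $-|e|^2/(4\ell)$. ∎

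### Conjugation for $\mathcal B$

As in [2], it helps to pass to conjugates. Call a closed proper function $h$ *admissible* if $h(g)-\frac12|g^{(j)}|^2$ is convex for every block $j$. For such $h$ and $x\in\partial h(g)$,
$$h(g')\ge h(g)+\langle x,g'-g\rangle+\tfrac12|(g'-g)^{(j)}|^2\qquad\text{for all }g'\text{ and }j.\tag{3}$$

**Lemma 5.** *Data $(x_i,f_i,g_i)$ are $\mathcal B$-interpolable if and only if some admissible $h$ has $h(g_i)=\langle x_i,g_i\rangle-f_i$ and $x_i\in\partial h(g_i)$ for all $i$.*

*Proof.* Let $f\in\mathcal B$, and compute $f^*$ by maximizing first over block $j$. The conjugate of a 1-smooth convex function is 1-strongly convex. So $f^*-\frac12|g^{(j)}|^2$ is a supremum of convex functions, and $h=f^*$ works.

Conversely, an admissible $h$ is $1/p$-strongly convex, so $f=h^*$ is finite and differentiable. Adding (3) for a pair of points in both orders gives $\langle\Delta x,\Delta\nabla f\rangle\ge|\Delta\nabla_jf|^2$. Taking $\Delta x$ in block $j$ shows that $f\in\mathcal B$. ∎

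Restricting to a subspace of each block, and adding dummy variables, preserve blockwise smoothness and convexity. It therefore suffices to treat two blocks.

## 3. Proof of Theorem 1

### 3.1 Operators

**Proposition 6.** *Put $\kappa=m^{-1/2}$. The data (1) are $\mathcal D_m$-interpolable for every $\rho>0$ if and only if $\kappa\tau\le\tanh(\kappa\theta)$.*

The proof combines inequalities along a logarithmic spiral with inequalities along its radii, in the spirit of Michell's trusses [15].

*Proof.* A map of $\mathbb C$ lies in $\mathcal D_m$ exactly when all quotients $\Delta T/\Delta x$ lie in the lens $\{\operatorname{Re}\zeta\ge0,\ |\zeta-c|\le r\}$. The corners of this lens are $\pm i/\kappa$. Change coordinates by
$$z=x-i\kappa t,\qquad w=x+i\kappa t.$$
The Möbius map $\zeta\mapsto(1+i\kappa\zeta)/(1-i\kappa\zeta)$ sends the lens onto $\Sigma\cup\{\infty\}$, where
$$\Sigma=\{0\}\cup\{0\le\arg\le\omega\},\qquad\omega=2\arctan\kappa\in(0,\pi).$$
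The data become $(0,0)$, $(1,1)$ and $(z_0,\lambda z_0)$, where
$$z_0=(1+\kappa\tau)\rho e^{i\theta},\qquad\lambda=\frac{1-\kappa\tau}{1+\kappa\tau}.$$
The claimed condition is $\lambda\ge e^{-2\kappa\theta}$.

*Necessity.* First let $F:\mathbb C\to\mathbb C$ be Lipschitz, with $F(0)=0$ and all difference quotients in $\Sigma$. For $0<\alpha<\pi-\omega$ and $z(0)\neq0$, set
$$z(s)=z(0)\exp\big(se^{-i(\omega+\alpha)}\big),\qquad\phi(s)=F(z(s))/z(s).$$
Both $\phi$ and $(F\circ z)'/z'=\phi+e^{i(\omega+\alpha)}\phi'$ lie in $\Sigma$. Thus $\operatorname{Im}\phi\ge0$ and $\operatorname{Im}(e^{-i\omega}\phi+e^{i\alpha}\phi')\le0$. For $\psi=\operatorname{Im}(e^{i\alpha}\phi)$, this gives
$$\psi'\le\frac{\sin\omega}{\sin\alpha}\,\psi-\frac{\sin(\omega+\alpha)}{\sin\alpha}\operatorname{Im}\phi\le\frac{\sin\omega}{\sin\alpha}\,\psi .$$
Hence
$$\psi(s)\le\psi(0)\exp(s\sin\omega/\sin\alpha)\qquad(s\ge0).\tag{4}$$

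Choose $\rho$ so that $z_0=e^{(\kappa+i)\theta}$. The spiral with $\alpha=(\pi-\omega)/2$ that starts at $z_0$ reaches $1$ at $s=\theta/\cos(\omega/2)$. For our data, (4) reads $1\le\lambda e^{2\kappa\theta}$.

It remains to justify (4) for an arbitrary interpolant $T$. Replace $T$ by $T_\eta=(1-\eta)T+\eta I$. Then $x\mapsto iz=ix+\kappa T_\eta x$ is strongly monotone and Lipschitz, so it is a bi-Lipschitz bijection. The graph of $T_\eta$ is therefore the graph $w=F(z)$ of a map as above. As $\eta\downarrow0$, the perturbed data converge, and so do the parameters $(s,\alpha)$ of the spiral joining them. So (4) holds in the limit.

*Sufficiency.* We construct $F(z)=\phi(\arg z)\,z$ with $\phi$ continuous, piecewise smooth and $2\pi$-periodic. In the direction $ze^{iv}$, the quotient $dF/dz$ equals $\phi+\phi'e^{-iv}\sin v$. As $v$ varies, this traces the circle with center $\phi-i\phi'/2$ and radius $|\phi'|/2$.

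Put $o=1+i\kappa=e^{i\omega}(1-i\kappa)$ and $k=e^{-\kappa\pi}$. The circle $C$ with center $o$ and radius $\kappa$ is inscribed in $\Sigma$. Starting at angle $0$, let $\phi$ run through these four arcs in order:
$$\begin{array}{ll}
e^{-2\kappa t},&0\le t\le\pi/2,\\
k(o-i\kappa e^{-2it}),&0\le t\le(\pi-\omega)/2,\\
ke^{i\omega}e^{2\kappa t},&0\le t\le\pi/2,\\
o+i\kappa e^{i\omega-2it},&0\le t\le(\pi+\omega)/2.
\end{array}$$
The successive endpoints are $1,k,ke^{i\omega},e^{i\omega},1$, and the total parameter length is $2\pi$. On each arc, the circle of quotients is a positive multiple of $C$. Since $\Sigma$ is convex, all difference quotients of $F$ lie in $\Sigma$.

The map $z\mapsto x=(z+F(z))/2$ is a bijection, because its product with $e^{-i\omega/2}$ is strongly monotone and Lipschitz. So $F$ defines a map $T\in\mathcal D_m$. When $\lambda=e^{-2\kappa\theta}$, this map interpolates (1) for every $\rho$. Multiplying $T$ by a constant in $[0,1]$ gives all smaller $\tau$. ∎

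Suppose the set of interpolable three-point data were semialgebraic. By Proposition 6 and Tarski–Seidenberg, some nonzero polynomial would satisfy $P(\tan\theta,e^{-2\kappa\theta})=0$ on an interval. By meromorphic continuation, the identity would also hold at $\theta+j\pi$ for all integers $j$. Then $P(\tan\theta,\cdot)$ would have infinitely many roots for each $\theta$, forcing $P=0$. This proves Theorem 1 for the lens classes.

### 3.2 Blockwise smooth convex functions

**Proposition 7.** *On $\mathbb R\times\mathbb R$, let $\xi_1+\xi_2\ge0$ and consider the three triples $(x,f,g)$*
$$\big((\xi_1,\xi_2),\,\xi_1,\,(1,0)\big),\qquad\big((\xi_2,\xi_1),\,\xi_1,\,(0,1)\big),\qquad\big((-\tfrac12,-\tfrac12),\,0,\,(0,0)\big).$$
*They are $\mathcal B$-interpolable if and only if*
$$2(\xi_1-\xi_2)\ge1+e^{-2(\xi_1+\xi_2)}.\tag{5}$$

*Proof.* In Lemma 5, the function $h$ must vanish at the three vertices of the triangle $\{u,v\ge0,\ u+v\le1\}$. We find the largest admissible function that does so.

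On the half $u\ge v$ of the triangle, put $w=1-u-v$ and $\lambda=1-u+v$, so that $0\le w\le\lambda\le1$. Define
$$h^\circ(u,v)=\tfrac12u(u-1)+\tfrac14w\log(w/\lambda),$$
where the last term is $0$ if $w=0$. Extend $h^\circ$ symmetrically to the half $v\ge u$, and by $+\infty$ outside the triangle.

*The function $h^\circ$ is admissible.* It is continuous on the triangle. At an interior point $(t,t)$, its one-sided derivative in the direction $(1,-1)$ is $t-\frac12+\frac12(1-2t)=0$. So it is $C^1$ in the interior.

On $u>v$, the functions $4(h^\circ-u^2/2)$ and $4(h^\circ-v^2/2)$ equal $w\log(w/\lambda)+bw\lambda$ up to affine terms, with $b=0$ and $b=2$ respectively. The Hessian in $(w,\lambda)$ has positive diagonal and determinant $b(2/\lambda-b)\ge0$. Symmetry handles the other half.

*Every admissible $h$ that vanishes at the vertices satisfies $h\le h^\circ$.* Put $y(t)=h(t,t)$, so $y\le0$ on $[0,\frac12]$. Apply (3) at $(t,t)$ with $g'=(1,0)$, $j=1$, and with $g'=(0,1)$, $j=2$. Adding the two inequalities gives
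$$0\ge2y+(1-2t)y'+(1-t)^2\qquad\text{for a.e. }t\in(0,\tfrac12).$$
Thus $\big(y/(1-2t)\big)'\le-(1-t)^2/(1-2t)^2$. Integrating from $0$ yields
$$y(t)\le\tfrac12t(t-1)+\tfrac14(1-2t)\log(1-2t).$$
The function $k=h-\frac12u(u-1)$ is convex and vanishes at the vertices, so this bound also holds at $t=\frac12$.

For $u\ge v$ and $\lambda>0$, we have $(u,v)=(1-\lambda)(1,0)+\lambda(t,t)$ with $1-2t=w/\lambda$. Convexity of $k$ gives $k(u,v)\le\frac14w\log(w/\lambda)$, as required. The case $v\ge u$ is symmetric.

It follows that the data are interpolable exactly when $x_i\in\partial h^\circ(g_i)$ for each $i$. At the origin this holds, since the directional derivative there is $-(u+v)/2$.

At $(1,0)$, use $u-1=-(w+\lambda)/2$ and $v=(\lambda-w)/2$. The directional derivative is $\frac12(u-1)+\frac14w\log(w/\lambda)$. Normalizing $\lambda=1$, the subgradient condition becomes
$$w(1-2\xi_1-2\xi_2)-w\log w\le2(\xi_1-\xi_2)-1\qquad(0\le w\le1).$$
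The maximum of the left side is $e^{-2(\xi_1+\xi_2)}$, which gives (5). The vertex $(0,1)$ gives the same condition. ∎

The exponential is not algebraic on any interval, so Theorem 1 follows.

## 4. Proof of Theorem 2

### 4.1 A hard gap problem

Let $\Pi=\operatorname{conv}\{0,e_1,\dots,e_n\}\subset\mathbb R^n$. The next lemma uses the standard encoding of two-prover games by quadratic programs; compare [12].

**Lemma 8.** *Fix a rational $\gamma\in(0,1)$. Given rational matrices $S,A$ with $n$ columns and polynomially bounded norms, it is NP-hard to distinguish between the following cases.*

* **(Y)** *Some $u\in\Pi$ has $Au=0$ and $|Su|=1$.*
* **(N)** *Every $u\in\Pi$ has $|Su|^2\le\gamma+|Au|^2$.*

*Proof.* A Label Cover instance is a bipartite graph $(V,E)$ with a map $p_e:[k]\to[k]$ on each edge $e=(v,v')$. A labeling satisfies $e$ if $p_e$ sends the label of $v$ to the label of $v'$. For a suitable constant $k$, it is NP-hard to distinguish instances in which all edges can be satisfied from those in which at most a fraction $\gamma/3$ can [10, 11]. By repeating edges, we may assume that $|E|$ is a square.

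Use variables $u=(u_v)_{v\in V}$ with $u_v\in\mathbb R^k_+$ and total mass at most $|V|$. Let $t_v$ be the mass of $u_v$, and let $P_e$ be the push-forward matrix of $p_e$. Put $Su=|E|^{-1/2}(u_{v'})_{(v,v')\in E}$. Let $A_0u$ list all differences of masses $t_v-t_{v''}$ and all vectors $P_eu_v-u_{v'}$.

The indicator vector of a perfect labeling has $A_0u=0$ and $|Su|=1$.

In the other case, put $\eta=|A_0u|$. Then every $t_v\le1+\eta$. Label the vertices independently with laws $u_v/t_v$, arbitrarily if $t_v=0$. This shows that the average of $\langle P_eu_v,u_{v'}\rangle$ over the edges is at most $\frac\gamma3(1+\eta)^2$. Therefore
$$|Su|^2\le\tfrac\gamma3(1+\eta)^2+\eta(1+\eta)\le\gamma+4\eta^2/\gamma^2 .$$
Take $A=2A_0/\gamma$ and rescale $u$ by $|V|$. ∎

For each class we construct data that are interpolable in case (N) and not in case (Y).

**Conventions.** The notation $O(\cdot)$ hides factors polynomial in the size of the instance and independent of a parameter $\varepsilon$. We choose $\varepsilon$ last, as a sufficiently small inverse polynomial.

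Define the simplices
$$K_0=\Pi\times\{0\},\qquad K_1=\{(u,Au):u\in\Pi\}.$$
Let $d_j(a)$ be the distance from $a=(u,w)$ to $K_j$, and write $Sa=Su$. Each $d_j^2$ is convex, has 2-Lipschitz gradient, and vanishes to first order on $K_j$.

In case (Y), some $a^*\in K_0\cap K_1$ has $|Sa^*|=1$. In case (N),
$$|Sa|^2\le2\gamma+\Lambda\big(d_0(a)^2+d_1(a)^2\big)\quad\text{for all }a,\tag{6}$$
with $\Lambda=4+2\|S\|^2$. Indeed, the nearest point $(u',Au')$ of $K_1$ satisfies $|Au'|\le d_0+d_1$ and $|Sa|\le|Su'|+\|S\|d_1$.

Fix an integer $D=O(1)$, $D\ge1$, that bounds $|a|$ on $K_0\cup K_1$. We use two smooth truncations, both with first and second derivatives $O(1)$.

* The cutoff $\chi(a)\in[0,1]$ equals $1$ for $|a|\le4D$ and $0$ for $|a|\ge5D$.
* The function $\sigma:\mathbb R\to[-3,3]$ has $0\le\sigma'\le1$. It is the identity on $[-2,2]$ and is locally constant outside $[-4,4]$. It acts on vectors coordinatewise.

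### 4.2 Lens classes and convex–concave functions

Take $\gamma=1/(68r)$ and $\lambda=1-17\gamma\varepsilon^2$. In coordinates $x=(\xi,s,y)$, prescribe
$$\begin{aligned}
T(\varepsilon^{-2}a,0,0)&=0&&\text{for each vertex $a$ of }K_0,\\
T(\varepsilon^{-2}a,1,0)&=(0,\lambda,\varepsilon Sa)&&\text{for each vertex $a$ of }K_1.
\end{aligned}\tag{7}$$

**Case (Y).** We show that no $T\in\mathcal D_m$ matches these values even to within $\varepsilon^8$. Suppose one does. Within each line of (7), differences of points are orthogonal to differences of prescribed values. So the sum in Lemma 4 is $O(\varepsilon^6)$, and both lines of (7) hold at $a^*$ up to $O(\varepsilon^3)$. For the resulting two points, $\Delta x=(0,1,0)$ and
$$|\Delta T-c\Delta x|^2=(r-17\gamma\varepsilon^2)^2+\varepsilon^2+O(\varepsilon^3)\ge r^2+\varepsilon^2/2-O(\varepsilon^3)>r^2 .$$
This contradicts $T\in\mathcal D_m$.

**Case (N).** Define $b(s)$ by $b(0)=b'(0)=0$, with $b''=\lambda$ on $(-2,2)$ and $b''=\frac12$ elsewhere. Writing $a=\varepsilon^2\xi$, put
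$$\begin{aligned}
\Psi(a,s,y)&=-\varepsilon s\langle y,Sa\rangle+4\varepsilon^2\Lambda\big[(s-1)^2d_0(a)^2+s^2d_1(a)^2\big],\\
\Phi(\xi,s,y)&=\tfrac14(|\xi|-D\varepsilon^{-2})_+^2-b(s)-\tfrac14|y|^2+\chi(a)\Psi(a,\sigma(s),\sigma(y)).
\end{aligned}$$
The Lipschitz map $T=(\nabla_\xi\Phi,-\nabla_{s,y}\Phi)$ satisfies (7). Its Jacobian is $\operatorname{diag}(X,Z)$ plus a skew matrix of norm $O(\varepsilon^3)$, where $X=\nabla^2_\xi\Phi$ and $Z=-\nabla^2_{s,y}\Phi$.

We first claim that $0\preceq X\preceq\frac34I$. The Hessian of the first term of $\Phi$ lies between $0$ and $\frac12I$, and the last term contributes $O(\varepsilon^5)$. For $|a|<4D$, both terms are convex in $\xi$. For $|a|>4D$, the Hessian of the first term is at least $\frac38I$. This proves the claim.

Next, $Z=\operatorname{diag}(b'',\frac12I)+O(\varepsilon)$. So $Z\succeq0$ everywhere, and $Z\preceq\frac34I$ for $|s|>2$. For $|s|<2$, the quadratic form of $Z$ at $(p,v)$ is at most
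$$\big(\lambda-8\chi\varepsilon^2\Lambda(d_0^2+d_1^2)\big)p^2+2\chi\varepsilon|Sa||p||v|+\tfrac58|v|^2 .$$
The middle term is at most $8\chi\varepsilon^2|Sa|^2p^2+\frac18|v|^2$. By (6), the total is at most $(\lambda+16\gamma\varepsilon^2)p^2+\frac34|v|^2$.

So the spectrum of $\operatorname{diag}(X,Z)$ lies in $[0,1-\gamma\varepsilon^2]$. Since $|c|<r$,
$$\|DT-cI\|\le\max\{|c|,\ r-\gamma\varepsilon^2\}+O(\varepsilon^3)\le r .$$
By (2), $T\in\mathcal D_m$.

For $\mathcal S$, take $m=1$ and add the function values $0$ and $-\lambda/2$ to the two lines of (7). In case (N), $\Phi\in\mathcal S$ interpolates these data. In case (Y), no function in $\mathcal S$ does, because its saddle operator would lie in $\mathcal D_1$.

### 4.3 Blockwise smooth convex functions

Take $\gamma=1/20$ and a large integer $R$. Parametrize gradient space by $(a,s,y)$, with blocks $g^{(1)}=Ra$ and $g^{(2)}=(Rs,y)$. Let
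$$Q=\tfrac12R^2(|a|^2+s^2)+\gamma|a|^2/D^2+5\gamma s(s-1).$$
We use the following points $g_i$:

* $(a,0,0)$ for each vertex $a$ of $K_0$;
* $(a,1,Sa)$ for each vertex $a$ of $K_1$;
* $(0,\frac12,0)$.

Put $x_i=\nabla_gQ(g_i)$ and $f_i=\langle x_i,g_i\rangle-Q(g_i)$. By Lemma 5, the question is whether some admissible $h$ has $h(g_i)=Q(g_i)$ and $x_i\in\partial h(g_i)$.

**Case (Y).** Suppose $h$ exists. The function $k=h-\frac12R^2|a|^2$ is convex, so
$$k(a^*,0,0)\le\gamma,\qquad k(a^*,1,Sa^*)\le\tfrac12R^2+\gamma .$$
Along the segment joining these two points, $a$ is constant, so $k-\frac12|g^{(2)}|^2$ is convex there. At the midpoint this gives $k\le\frac18R^2+\gamma-\frac18$.

On the other hand, (3) at $(0,\frac12,0)$ with $j=1$ gives $k\ge\frac18R^2-\frac54\gamma$ on the hyperplane $s=\frac12$. For $\gamma=1/20$, these two bounds are contradictory.

**Case (N).** Take a closed ball of radius $O(1)$ in $(a,s,y)$ that contains the data points. On this ball put
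$$h=Q+2|y-sSa|^2+2\Lambda\big[(s-1)^2d_0^2+s^2d_1^2\big],$$
and put $h=+\infty$ outside. The added terms vanish to first order at every data point.

The function $\Psi=h-\frac12R^2(|a|^2+s^2)$ does not depend on $R$, and its Hessian on the ball is $O(1)$. For fixed $s$, it is strongly convex in $(a,y)$ with inverse-polynomial modulus. For fixed $a$, use (6) and $2|y-sSa|^2\ge|y|^2-2s^2|Sa|^2$. These show that the quadratic part of $\Psi-\frac12|y|^2$ in $(s,y)$ is at least $\gamma s^2+\frac12|y|^2$.

By Schur complements, both of the functions
$$h-\tfrac12|g^{(1)}|^2=\Psi+\tfrac12R^2s^2,\qquad h-\tfrac12|g^{(2)}|^2=\Psi-\tfrac12|y|^2+\tfrac12R^2|a|^2$$
are convex once $R$ exceeds a fixed polynomial bound. So $h$ is admissible.

### 4.4 Smooth Polyak–Łojasiewicz functions

Put $\nu=(1-\mu)/2$, and fix $\gamma$ with $2\gamma^2<\mu\nu(1-3\gamma)$. Let
$$P=\{(\gamma u,Au):u\in\Pi\},\qquad\Gamma(u,w)=Su/\gamma,$$
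and let $d$ denote the distance to $P$. In case (Y), some $a^*\in P$ has $|a^*|\le\gamma$ and $|\Gamma a^*|=1$. In case (N), projecting onto $P$, which contains $0$, gives
$$|\Gamma a|^2\le2\gamma+2|a|^2+2\|\Gamma\|^2d(a)^2\quad\text{for all }a.\tag{8}$$

Use variables $(a,b,s)$, and put $s_0=\varepsilon^{-3}$ and $t=(s-s_0)/\varepsilon$. The data are the values and gradients of
$$Q=\tfrac\mu2s^2+\tfrac{1-\varepsilon^5}2(|a|^2-|b|^2)+\nu\varepsilon^4t\,\big(3\gamma-\langle\Gamma a,\Gamma b\rangle\big)$$
at the points $(a_i,0,s_0)$ and $(0,a_i,s_0+\varepsilon)$, where $a_i$ runs over the vertices of $P$.

**Case (Y).** Suppose $f\in\mathcal P_\mu$ interpolates the data, possibly in a larger space. The function
$$\tilde f=f-\tfrac12|a|^2+\tfrac12|b|^2-\tfrac\mu2s^2$$
is concave in $a$ and convex in $b$. Put $e(s)=\tilde f(a^*,a^*,s)$.

At $s_0$, apply Jensen's inequality in $a$, and then the tangent bounds in $b$ at the points $(a_i,0)$. At $s_0+\varepsilon$, apply Jensen's inequality in $b$, and then the tangent bounds in $a$ at the points $(0,a_i)$. This gives
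$$e(s_0)\ge-O(\varepsilon^5),\qquad e(s_0+\varepsilon)\le-\nu(1-3\gamma)\varepsilon^4+O(\varepsilon^5).\tag{9}$$

For $s\in[s_0,s_0+\varepsilon]$, compare gradients with the data point $(0,0,s_0)$. We get $\nabla f(a^*,a^*,s)=(0,0,\mu s)+v$ with $|v|\le2\gamma$. The $s$-component of $v$ is $e'(s)$, so $e\ge-O(\varepsilon)$ on this interval.

The Polyak–Łojasiewicz inequality reads $2\mu se'+|v|^2\ge2\mu e$. Hence $e'\ge-2\gamma^2\varepsilon^3/\mu-O(\varepsilon^4)$, and
$$e(s_0+\varepsilon)\ge-2\gamma^2\varepsilon^4/\mu-O(\varepsilon^5).$$
By the choice of $\gamma$, this contradicts (9).

**Case (N).** We replace the terms of $Q$ by suitable global functions.

*The variable $s$.* Put $\bar\mu=(1+\mu)/2$ and $\alpha=(1+\mu/\bar\mu)/2<1$. Let $\psi$ be the $C^1$ function that equals $\mu s^2/2$ on $[s_0,s_0+\varepsilon]$, has $\psi''=0$ on $(\alpha s_0,s_0)$, and has $\psi''=\bar\mu$ on the two remaining rays. The choice of $\alpha$ makes $\min\psi=0$, attained to the left of $\alpha s_0$.

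The slack $E=\psi'^2-2\mu\psi$ satisfies $E'=2\psi'(\psi''-\mu)$. It follows that $E\ge0$ everywhere. It also follows that $E\ge c_\mu\varepsilon^{-2}$ when $s\ge\alpha s_0$ and $|t|\ge2$, for a constant $c_\mu>0$.

*The variables $a$ and $b$.* Let $\omega$ be the radial function with $\omega(0)=0$ whose derivative at radius $\rho$ is $\min\{\rho,(3D-\rho/2)_+\}$. It is nonnegative and bounded, and it equals $\frac12|a|^2$ for $|a|\le2D$. Its Hessian has spectrum in $[-\frac12,1]$ everywhere, and in $[-\frac12,\frac12]$ for $|a|>4D$.

Put $G(a)=\chi(a)\Gamma a$ and $p(a)=\Lambda'(\chi d^2+1-\chi)$. For a sufficiently large $\Lambda'=O(1)$,
$$|\nabla\omega|^2-2\mu\omega+2\mu p\ge\mu\nu\,(|G|^2-2\gamma).\tag{10}$$
For $|a|\le2D$, this follows from (8). For $|a|\ge2D$, we have $p\ge\Lambda'$, while the other terms are $O(1)$ independently of $\Lambda'$.

*The interpolant.* Fix a smooth $\zeta:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,\alpha]$ and $1$ on $[(1+\alpha)/2,\infty)$. Define $f=\psi(s)+\zeta(s/s_0)\,U$, where
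$$\begin{aligned}
U={}&(1-\varepsilon^5)\big(\omega(a)-\omega(b)\big)\\
&+\varepsilon^4\Big[\nu\sigma(t)\big(3\gamma-\langle G(a),G(b)\rangle\big)+(\sigma(t)-3)p(a)+(\sigma(t)+3)p(b)\Big].
\end{aligned}$$
It agrees with $Q$ to first order at the data points.

*Smoothness.* The bracket is concave in $a$ for $|a|<4D$, and convex in $b$ for $|b|<4D$. With the bounds on $\nabla^2\omega$, this gives, on the whole space,
$$-\tfrac34I\preceq\nabla_a^2f\preceq(1-\varepsilon^5)I,\qquad-(1-\varepsilon^5)I\preceq\nabla^2_bf\preceq\tfrac34I,\qquad|\partial_s^2f|\le\bar\mu+O(\varepsilon^2).$$
All off-diagonal blocks are $O(\varepsilon^3)$. In each of $I\pm\nabla^2f$, one diagonal block is at least $\varepsilon^5I$, and the other two are bounded below by a positive constant. The Schur complement is at least $(\varepsilon^5-O(\varepsilon^6))I$. Hence $\|\nabla^2f\|\le1$.

*The Polyak–Łojasiewicz inequality.* For $s\le\alpha s_0$ we have $f=\psi$, and the inequality holds. For $s\ge\alpha s_0$ we have $f\ge\psi(\alpha s_0)-O(1)>0$. Thus $\min f=0$.

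The derivative $\partial_s(\zeta U)$ is $O(\varepsilon^3)$ and vanishes for $s\ge2s_0$. So $|\nabla f|^2-2\mu f\ge E-O(1)$. This is positive when $s\ge\alpha s_0$ and $|t|\ge2$.

For $|t|\le2$, we have $\zeta=\sigma'=1$ and $\psi'=\mu\varepsilon^{-3}+O(\varepsilon)$. Therefore
$$\begin{aligned}
|\nabla f|^2-2\mu f\ge{}&2\mu\big[\nu(3\gamma-\langle G(a),G(b)\rangle)+p(a)+p(b)\big]\\
&+|\nabla\omega(a)|^2+|\nabla\omega(b)|^2-2\mu\omega(a)+2\mu\omega(b)-O(\varepsilon^4).
\end{aligned}$$
By (10) at $a$ and at $b$, the right side is at least $2\mu\nu\gamma-O(\varepsilon^4)>0$. So $f\in\mathcal P_\mu$, and Theorem 2 is proved. ∎

## 5. Proof of Theorem 3

Write $\mathcal Q=\mathcal M_\mu\cap\mathcal L_1$. For $z_1,\dots,z_k,b_1,\dots,b_k\in\mathbb R^n$ with $n\ge2$, define
$$B(z)=\{(Uz_i)_i:\ U\in\mathcal Q\text{ on }\mathbb R^n,\ U0=0\},\qquad V(z,b)=\max_{t\in B(z)}\sum_i\langle b_i,t_i\rangle .$$
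The set $B(z)$ is convex, and it is compact by the Arzelà–Ascoli theorem. We build a method whose worst case encodes $V(z,b)$.

### 5.1 The method

Put $K=\sum_i|b_i||z_i|$. The parameters are $M>0$, an integer $J\ge1$, and $\varepsilon\in(0,1]$ with $\varepsilon K\le1$.

The method first evaluates $g=Tx_0$. For $l=1,2,\dots$, define the *site* $p_l=x_0+lMg$. A *call* with input $v$ at site $p_l$ returns $T(p_l+v)-T(p_l)$, using two evaluations of $T$. A *turn* is the composition of $q$ calls. Every call uses a new site, except in step 2 below.

A *round* with input $v$ has three steps.

1. Compute $w_j=\operatorname{turn}(v)$ for $j=1,\dots,n$.
2. At one common new site, compute $t_i=\operatorname{call}\big(\sum_jz_{ij}w_j\big)$ for $i=1,\dots,k$. Put $v_j=\sum_ib_{ij}t_i$.
3. Output
$$\sum_{j<j'}\big[\operatorname{turn}(w_j+w_{j'})+\operatorname{turn}(w_j-w_{j'})\big]+\sum_j\operatorname{turn}(w_j+\varepsilon v_j).$$

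Run $J$ rounds in sequence, starting from $g$. Let $x_N$ be $x_0$ plus the final output. This is a fixed-step method $H$ whose entries are polynomials of bounded degree in $(z,b,\varepsilon,M)$. Put
$$G=n+\sqrt2\,n(n-1)+\varepsilon V(z,b).$$
Since $|V|\le K$, we have $G\ge1$.

**Lemma 9.** *There is $C\ge2$, polynomially bounded in $n,k,|z|,|b|$, with the following property. If $0<\eta<1$ and $M\ge5C^J\eta^{-4/(1-\mu)}$, then*
$$1+G^J-\eta C^J\le W(H)\le1+(G+9nK^2\varepsilon^2)^J .$$

*Proof of the upper bound.* We have $|g|\le1$, and calls do not increase norms. The class is invariant under rescaling. So it suffices to bound the output of one round when $|v|\le1$. We may assume $d\ge n$, by passing to $T\oplus I$.

Let $Y$ be the matrix with columns $w_j$, and put $\Delta=\|Y^\top Y-I\|_F$. Since $|w_j|\le1$,
$$\begin{aligned}
|w_j+w_{j'}|+|w_j-w_{j'}|&\le2\sqrt2-\tfrac{\sqrt2}4\langle w_j,w_{j'}\rangle^2,\\
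|w_j+\varepsilon v_j|&\le1-\tfrac12(1-|w_j|^2)+\varepsilon\langle w_j,v_j\rangle+\tfrac12\varepsilon^2|v_j|^2 .
\end{aligned}$$
The first line uses $\sqrt{1+a}+\sqrt{1-a}\le2-a^2/4$. The second uses $a\le(1+a^2)/2$.

The polar decomposition gives a linear isometry $E$ with $\|Y-E\|\le\Delta$. Let $U=T(p+\cdot)-T(p)$, where $p$ is the site in step 2. Then $E^\top UE\in\mathcal Q$ fixes $0$, and $\|Y\|\le\sqrt n$. Hence
$$\sum_j\langle w_j,v_j\rangle=\sum_i\langle Yb_i,UYz_i\rangle\le V(z,b)+2\sqrt nK\Delta,\qquad\sum_j|v_j|^2\le nK^2 .$$
The norm of the output is therefore at most
$$G-\Delta^2/8+2\sqrt nK\varepsilon\Delta+nK^2\varepsilon^2/2\le G+9nK^2\varepsilon^2 .$$

*Proof of the lower bound.* Work in $\mathbb R^n$, with $x_*=0$ and $x_0=e_1$.

First consider an *ideal run*. In it, $g=e_1$, and calls at site $p_l$ are answered by a map $U_l\in\mathcal Q$ with $U_l0=0$, chosen freely for each site. Rotations in a plane by angles up to $\arccos\mu$ lie in $\mathcal Q$. So an ideal turn can send its input to any vector of the same norm.

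Given the input $ae_1$ with $a>0$, choose $w_j=ae_j$. In step 2 use $aU(\cdot/a)$, where $U$ attains $V(z,b)$. In step 3 align all outputs with $e_1$. Since $|ae_j+\varepsilon v_j|\ge a+\varepsilon\langle e_j,v_j\rangle$, the round outputs $a'e_1$ with $a'\ge Ga$. So the ideal run has $|x_N|\ge1+G^J$.

We now glue these maps into one operator. Let $\bar\mu=(1+\mu)/2$, $\alpha=(1-\mu)/4$ and $\rho\ge1$. Put
$$\vartheta(v)=\min\big\{1,\ \eta\max(1,|v|/\rho)^\alpha\big\},\qquad\tilde U_l=(1-\vartheta)U_l+\vartheta\bar\mu I .$$
Then
$$D\tilde U_l=(1-\vartheta)DU_l+\vartheta(\bar\mu I+R),\qquad R=(\bar\mu v-U_lv)\nabla\vartheta^\top/\vartheta .$$
We have $\|R\|\le2\alpha=(1-\mu)/2$, so the matrix $\bar\mu I+R$ lies in $\mathcal Q$. By convexity and the Jacobian test, $\tilde U_l\in\mathcal Q$. Moreover, $\tilde U_l=\bar\mu I$ outside the ball of radius $\rho'=\rho\eta^{-1/\alpha}$.

Add the site $p_0=0$, with $U_0=I$. This gives $g=(1-\eta+\eta\bar\mu)e_1$, so $|g|\ge\frac12$. If $M\ge5\rho'$, the balls of radius $\rho'$ about the sites are disjoint. Define $Tx=\bar\mu p_l+\tilde U_l(x-p_l)$ on the ball about $p_l$, and $Tx=\bar\mu x$ elsewhere. Then $T\in\mathcal Q$ and $T0=0$.

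For $|v|\le\rho$, a call now returns $(1-\eta)U_lv+\eta\bar\mu v$. This is within $2\eta|v|$ of the ideal answer. A round has bounded depth, and it consists of 1-Lipschitz maps and linear combinations with polynomially bounded coefficients. So, for a polynomially bounded $C$, all inputs have norm at most $C^J$, and the final outputs of the two runs differ by at most $\eta C^J$. Taking $\rho=C^J$ completes the proof. ∎

### 5.2 Proof of part 1

Take $n=k=2$ and $J=1$. The method makes $6q+2$ calls, so $N=12q+5$. Larger $N$ is handled by adding unused steps. By Lemma 9,
$$V(z,b)=\lim_{\varepsilon\downarrow0}\ \limsup_{M\to\infty}\ \frac{W(H)-3-2\sqrt2}{\varepsilon}.$$
Limits are expressible with real quantifiers. So if $W$ were semialgebraic, then $V$ would be too, and hence so would the set
$$\{(z,t):t\in B(z)\}=\{(z,t):\langle b,t\rangle\le V(z,b)\text{ for all }b\}.$$
Up to translation, this is the set of interpolable three-point data in the plane. This contradicts Theorem 1.

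### 5.3 Proof of part 2

We use Liu's form of the Yudin–Nemirovski theorem ([13, Proposition 2.8], restated in [14]). Let a convex body contain a known ball of inverse-polynomial radius and lie in a ball of polynomial radius. Then weak linear optimization over it, to inverse-polynomial accuracy, reduces in polynomial time to weak membership queries of inverse-polynomial accuracy.

Suppose the approximation algorithm exists. Take $\eta=C^{-J}$ in Lemma 9, so that $M$ needs only polynomially many bits. Then
$$G^J\le W(H)\le2(G+9nK^2\varepsilon^2)^J .$$
We have $N\le JN_0$, with $N_0$ polynomial in $n$ and $k$. The $J$-th root of the algorithm's answer therefore determines $G$, up to an additive error $9nK^2\varepsilon^2$ and a factor $2^{1/J+N_0J^{-\delta}}$. Choose $\varepsilon$ inverse-polynomially small, and then $J$ polynomially large. For polynomially bounded $z$ and $b$, this computes $V(z,b)$ to any inverse-polynomial accuracy in polynomial time.

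Now let $(z,t)$ be the data (7), transferred to $\mathcal Q$ by the first row of the table in Section 2. They are polynomially bounded and include the pair $(0,0)$. We have
$$\min_{|b|\le1}\big[V(z,b)-\langle b,t\rangle\big]=-\operatorname{dist}(t,B(z)).$$
By Section 4.2, this distance is zero in case (N) and at least an inverse polynomial in case (Y).

The function being minimized is convex, with polynomially bounded Lipschitz constant. Truncate its epigraph over the unit ball at a sufficiently large polynomial height. The resulting body satisfies the hypotheses of Liu's theorem, and our evaluation of $V$ answers its weak membership queries. We can therefore distinguish (Y) from (N) in polynomial time. By Lemma 8, P = NP. ∎

## 6. Scope

These theorems rule out general exact procedures. They do not rule out tight analyses of particular methods, for which a relaxation may happen to be exact. The methods in Section 5 are designed for the reduction and use very large steps.

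Two questions remain open here. The first is whether Theorem 1 has an analogue for $\mathcal P_\mu$ and $\mathcal S$. The second is whether tractable conditions can be necessary for one Lipschitz constant and sufficient for a fixed multiple of it, as Zoll and Grimmer [9] obtain for Hölder smooth convex functions.
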